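\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\define}{\textbf}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\bar}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\lc}{l^*}
\newcommand{\tg}{\widetilde{g}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

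\begin{document}

\title{Hodge vectors from Gale transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hodge vector of a lattice polytope $P$ lists the Hodge numbers of the primitive intersection cohomology of a non-degenerate hypersurface with Newton polytope $P$. For a circuit, it is given by the zigzag formula of Corti, Golyshev and Fedorov. Kurylenko and Nill posed the problem of extending that formula to an arbitrary Gale transform. Our main result is such an extension, valid for every lattice polytope. It is non-negative and non-recursive, and does not mention the faces of $P$: each step of the zigzag becomes a quotient of two ideals generated by products of Gale vectors. We also express the Hodge vector as an Euler integral over a compact group. As applications, we obtain a closed numerical formula for polytopes with few vertices, and the Jordan block structure of local monodromy for hypergeometric families in any number of variables.
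\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We start with hypergeometric families in one variable. Let $b_1,\ldots,b_n$ be non-zero integers with sum $0$ and greatest common divisor $1$. They are the coefficients of the affine relation between $n$ lattice points whose convex hull $P$ has dimension $d=n-2$, and the hypersurfaces with these $n$ monomials carry a hypergeometric motive \cite{RRV}. Its Hodge numbers are the coefficients of the \define{local $h^*$-polynomial} $\lc(P;t)$, and form the \define{Hodge vector} of $P$. They can be read from the graph of the integer-valued step function
\[
L(x)=\{b_1x\}+\cdots+\{b_nx\},\qquad x\in\R/\Z,
\]
where $\{\cdot\}$ is the fractional part. Namely, each upward jump of $L$, from $p$ to $q$ say, contributes $t^p+\cdots+t^{q-1}$ to $\lc(P;t)$. For instance, $(1,1,1,-3)$ gives the successive values $1,2,3$, and hence the polynomial $t+t^2$ of an elliptic curve. This \define{zigzag formula} was conjectured by Corti and Golyshev \cite{CG} and proved by Fedorov \cite{Fed}; see \cite{RV} for its relation to Ehrhart theory.

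For a polytope that is not a circuit, the integers $b_i$ are replaced by integral linear forms on $\R^m$, the \define{Gale transform}, and $L$ becomes a function on $\R^m/\Z^m$. Kurylenko and Nill \cite[Section~4.2]{KN} posed the problem of expressing the Hodge vector of a spanning lattice polytope through its Gale transform alone, in a way that resembles the zigzag formula. The difficulty is that the hypersurfaces along which $L$ jumps are far from transverse, since all of them pass through the origin. Our solution is as follows.

\begin{ntheorem}[Theorem~\ref{t:main}]
Let $b_1,\ldots,b_n$ be the Gale transform of a spanning lattice polytope $P$, and let $\omega$ be a generic linear form on $\R^m$. For $x\in\R^m/\Z^m$, let $\fa_x$ be the ideal of polynomial functions on $\R^m$ generated by the products
\[
\prod_{b_i(x)\in\Z,\ b_i(\xi)<0} b_i,
\]
where $\xi$ runs over the generic vectors of $\R^m$. Let $\fa_x^+$ be generated by the products with $\omega(\xi)>0$. Then
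\[
\lc(P;t)=\sum_{x\in\R^m/\Z^m}\ \sum_{k\ge0}\dim(\fa_x/\fa_x^+)_k\; t^{L(x)+k}.
\]
\end{ntheorem}

Only finitely many terms are non-zero. The product attached to $\xi$ has degree equal to the jump of $L$ from $x$ in the direction $\xi$. When $m=1$, both ideals are generated by powers of the variable, and the quotient is one step of the zigzag. To our knowledge, no formula of this kind was available for $m\ge2$. As a sample computation, the family attached to the $e$-th powers of the multinomial coefficients in $m$ variables has Hodge numbers $\min(c_k,c_{k-e})$, where $\sum_kc_kt^k=(1+t+\cdots+t^{e-1})^m$ (Example~\ref{e:multinomial}).

The spanning hypothesis is not needed. In general the torus $\R^m/\Z^m$ is replaced by a possibly disconnected compact group $G$. For a simplex, $G$ is finite and the theorem becomes the usual count of lattice points in an open parallelepiped. Our second result removes the choice of $\omega$: the polynomial $\lc(P;t)$ is the integral over $G$, with respect to Euler characteristic, of $t^{L(x)}$ times the Hilbert series of $\fa_x$ (Theorem~\ref{t:euler}).

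The earlier formulas for $\lc(P;t)$ all go through the face lattice. Danilov and Khovanski{\u\i} \cite{DK} gave an algorithm for the Hodge numbers of a non-degenerate hypersurface. Batyrev and Borisov \cite{BB}, and Borisov and Mavlyutov \cite{BM}, expressed them as alternating sums involving $g$-polynomials, and the relevant sum had been introduced by Stanley \cite{StaSub}. Given a triangulation, one can rewrite this sum using box points and relative local $h$-polynomials \cite{BMc,NS,KS}, but the latter are again alternating sums over faces. We use this decomposition. The new step is the identification of each local $h$-polynomial with the Hilbert series of $\fa_x/\fa_x^+$ (Theorem~\ref{t:local}), which we deduce from the decomposition theorem for sheaves on fans \cite{BBFK,BL}. This identification contains the hard Lefschetz theorem for simplicial lattice polytopes (Example~\ref{e:simplicial}).

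Several of the ingredients have close relatives. For triangulations of a simplex, Stanley realized the local $h$-polynomial as the Hilbert series of the image of the interior ideal in a reduced face ring \cite{StaSub}, and Larson, Payne and Stapledon found a presentation of this module \cite{LPS}. Sheaves on fans were applied to Ehrhart theory by Karu \cite{KarEhr}. Lee \cite{Lee} and Welzl \cite{Wel} computed the face numbers of simplicial polytopes from Gale diagrams. The stratification of $G$ that we use goes back to Bondal and underlies the resolutions of \cite{HHL}. Finally, products of the negative weights of a one-parameter subgroup occur in the cohomological integrality theorem for weakly symmetric representations \cite{Hen}.

We give two kinds of applications. First, the Hilbert series above satisfy a recursion that involves only the values of $L$ and the arrangement of its walls (Theorem~\ref{t:recursion}). For $m=2$, it yields a closed numerical formula (Corollary~\ref{c:two}). Second, the individual terms of the main formula have a geometric meaning. An integral choice of $\omega$ determines a degeneration of hypersurfaces. By combining our result with a theorem of Stapledon \cite{Stap}, we show that the point $x$ gives an eigenvalue of monodromy, and that $\fa_x/\fa_x^+$ gives the sizes of the corresponding Jordan blocks (Corollary~\ref{c:jordan}).

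Fedorov's theorem also covers hypergeometric equations with irrational exponents. We expect that summing over a translate of $G$ gives the corresponding statement in several variables, but we do not prove this.

\subsection{Organization of the paper}

Section~\ref{s:polytopes} collects the results on polytopes and pure sheaves that we quote. Section~\ref{s:gale} translates faces and triangulations into the language of Gale transforms and defines our ideals. The main formulas are proved in Section~\ref{s:hodge}, and the applications are in Section~\ref{s:applications}.

\medskip
\noindent
{\it Notation and conventions.}
Throughout, $P\subseteq\R^d$ is a lattice polytope of dimension $d\ge0$, which we identify with $P\times\{1\}\subseteq\R^{d+1}$. We set $M=\Z^{d+1}$ and write $\deg:M\to\Z$ for the last coordinate. The empty set is a face of dimension $-1$. We fix lattice points $a_1,\ldots,a_n$ of $P$ that include all the vertices, with repetitions allowed, and set $E=\{1,\ldots,n\}$ and $m=n-d-1$. Rings have real coefficients, linear forms have degree $1$, and $H(W)=\sum_k\dim W_k\,t^k$ is the Hilbert series of a graded vector space $W$.

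\section{The combinatorics of lattice polytopes}\label{s:polytopes}

Nothing in this section is new. Fuller accounts can be found in \cite{StaSub}, \cite{KS} and \cite{Bra}.

\subsection{Local $h^*$-polynomials}

For faces $Q'\subseteq Q$ of $P$, let $g([Q',Q];t)$ be the toric $g$-polynomial of the interval $[Q',Q]$ in the face lattice. Write $[Q,P]^*$ for the interval with its order reversed, and set
\[
\tg_Q=(-1)^{d-\dim Q}\,g([Q,P]^*;t).
\]
We need two properties of these polynomials. By the definition of the $g$-polynomial,
\begin{equation}\label{e:degree}
\tg_P=1,\qquad \deg\tg_Q<(d-\dim Q)/2\quad\text{for }Q\ne P.
\end{equation}
By \cite[Corollary~8.3]{StaSub}, for every face $Q'$,
\begin{equation}\label{e:inversion}
\sum_{Q'\subseteq Q\subseteq P} g([Q',Q];t)\,\tg_Q=
\begin{cases}1&\text{if }Q'=P,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $C_Q$ be the cone generated by $Q$, so that $C_\emptyset=\{0\}$. The \define{$h^*$-polynomial} of $Q$ and the \define{local $h^*$-polynomial} of $P$ are given by
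\begin{equation}\label{e:definition}
\sum_{u\in C_Q\cap M}t^{\deg u}=\frac{h^*(Q;t)}{(1-t)^{\dim Q+1}},\qquad
\lc(P;t)=\sum_{Q\subseteq P}\tg_Q\,h^*(Q;t).
\end{equation}
If $X$ is the closure of a non-degenerate hypersurface with Newton polytope $P$ in the toric variety of $P$, then the coefficient of $t^k$ in $\lc(P;t)$ is the Hodge number $h^{k-1,d-k}$ of the primitive intersection cohomology of $X$ \cite{BB,BM}. Following \cite{KN}, the \define{Hodge vector} is the list of these coefficients with the zeros at both ends deleted.

\subsection{Triangulations}

For a face $Q$, let $E_Q=\{i\in E\mid a_i\in Q\}$. For $T\subseteq E$, let $\sigma(T)$ be the smallest face $Q$ with $T\subseteq E_Q$. We regard a triangulation $\cT$ of $P$ with vertices among the $a_i$ as a simplicial complex of subsets of $E$. For $N\in\cT$ and $Q\supseteq\sigma(N)$, set
\[
\lk_Q(N)=\{T\subseteq E_Q\setminus N\mid N\cup T\in\cT\},
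\]
\[
h(\lk_Q(N);t)=\sum_{T\in\lk_Q(N)}t^{|T|}(1-t)^{\dim Q+1-|N|-|T|}.
\]

\begin{definition}
The \define{local $h$-polynomial} of $N\in\cT$ is
\[
l_P(\cT,N;t)=\sum_{\sigma(N)\subseteq Q\subseteq P}\tg_Q\,h(\lk_Q(N);t).
\]
If $N\subseteq E$ does not belong to $\cT$, we declare both $h(\lk_Q(N);t)$ and $l_P(\cT,N;t)$ to be zero.
\end{definition}

\begin{theorem}\cite[Theorem~6.1]{KS}\label{t:symmetry}
If $\cT$ is a regular triangulation, then $l_P(\cT,N;t)$ has non-negative, unimodal coefficients, and
\[
l_P(\cT,N;t)=t^{d+1-|N|}\,l_P(\cT,N;t^{-1}).
\]
\end{theorem}

\subsection{Pure sheaves}

Let $A_Q$ be the ring of polynomial functions on the linear span of $C_Q$. All modules below are non-negatively graded with finite-dimensional graded pieces. They need not be finitely generated. For an $A_Q$-module $W$, let $\bar{W}=W\otimes_{A_Q}\R$ be its reduction modulo the linear forms.

A \define{sheaf} $\cF$ consists of an $A_Q$-module $\cF_Q$ for each face $Q$, together with compatible graded $A_Q$-linear restriction maps $\cF_Q\to\cF_{Q'}$ for $Q'\subseteq Q$. Let $\cF_{\partial Q}$ be the inverse limit of the $\cF_{Q'}$ over the faces $Q'\subsetneq Q$. The sheaf is \define{pure} if every $\cF_Q$ is free and every map $\cF_Q\to\cF_{\partial Q}$ is surjective. In this case, we set
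\[
K_Q(\cF)=\ker\big(\bar{\cF_Q}\to\bar{\cF_{\partial Q}}\big).
\]
Since reduction is right exact, $K_Q(\cF)$ is the image of $\ker(\cF_Q\to\cF_{\partial Q})$ in $\bar{\cF_Q}$.

For each face $Q'$, the \define{minimal sheaf} $\cL^{Q'}$ is defined inductively. It vanishes on faces that do not contain $Q'$ and equals $A_{Q'}$ on $Q'$. For $Q\supsetneq Q'$, the module $\cL^{Q'}_Q$ is the minimal free cover of $\cL^{Q'}_{\partial Q}$. The next result rests on the hard Lefschetz theorem. We only need it for rational cones; the general case is due to Karu \cite{KarHL}.

\begin{theorem}\cite{BBFK,BL}\label{t:minimal}
For faces $Q'\subseteq Q$, we have $H\big(\bar{\cL^{Q'}_Q}\big)=g([Q',Q];t)$.
\end{theorem}

\begin{corollary}\label{c:pure}
Every pure sheaf $\cF$ satisfies
\[
H(K_P(\cF))=\sum_{Q\subseteq P}\tg_Q\,H(\bar{\cF_Q}).
\]
\end{corollary}
\begin{proof}
The decomposition theorem of \cite{BBFK,BL} states that $\cF$ is isomorphic to $\cG=\bigoplus_{Q'}K_{Q'}(\cF)\otimes_\R\cL^{Q'}$. We recall the argument, to show that finite generation plays no role. Suppose that compatible isomorphisms have been chosen on the proper faces of $Q$, so that $\cF_{\partial Q}\cong\cG_{\partial Q}$. By the graded Nakayama lemma, the free module $\cF_Q$ is the direct sum of a minimal free cover of $\cF_{\partial Q}$ and a copy of $K_Q(\cF)\otimes_\R A_Q$ that maps to zero. The same is true of $\cG_Q$ by construction, and so the isomorphism extends to $Q$.

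Theorem~\ref{t:minimal} now gives $H(\bar{\cF_Q})=\sum_{Q'\subseteq Q}H(K_{Q'}(\cF))\,g([Q',Q];t)$. Multiply by $\tg_Q$, sum over $Q$, and apply \eqref{e:inversion}.
\end{proof}

\section{Gale duality}\label{s:gale}

\subsection{The Gale transform}

Let
\[
V=\Big\{\xi\in\R^n\ \Big|\ \sum_i\xi_ia_i=0\Big\},
\]
a vector space of dimension $m$. The \define{Gale transform} is the family $b_1,\ldots,b_n\in V^*$ of restrictions of the coordinate functions. These forms span $V^*$ and sum to zero. For $I\subseteq E$, let $r(I)$ be the dimension of the span of $\{b_i\mid i\in I\}$. For a face $Q$, let
\[
V_Q=\{\xi\in V\mid b_i(\xi)=0\text{ for }i\notin E_Q\}.
\]
This is the space of relations among the points of $Q$, so its dimension is
\begin{equation}\label{e:mQ}
m_Q=|E_Q|-\dim Q-1=m-r(E\setminus E_Q).
\end{equation}

\begin{remark}\label{r:converse}
Conversely, take any non-empty family of rational linear forms $b_1,\ldots,b_n$ on $V=\R^m$ that span $V^*$ and sum to zero. They embed $V$ in $\R^n$. The images of the standard basis vectors in the lattice $\Z^n/(V\cap\Z^n)$ have coordinate sum $1$, and their Gale transform is the given family.
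\end{remark}

We call $\omega\in V^*$ \define{generic} if it lies in no proper subspace of $V^*$ spanned by a subset of the $b_i$. We fix such an $\omega$ from now on. The following lemma is standard; see \cite{DRS}.

\begin{lemma}\label{l:gale}
With the notation above:
\begin{enumerate}
\item For each face $Q$, there is a relation $\sum_{i\notin E_Q}c_ib_i=0$ with all $c_i>0$.
\item A subset $T\subseteq E$ satisfies $\sigma(T)=P$ if and only if some $\xi\in V$ has $b_i(\xi)>0$ for all $i\notin T$.
\item There is a regular triangulation $\cT$ of $P$ such that $T\notin\cT$ if and only if some $\xi\in V$ has $\omega(\xi)>0$ and $b_i(\xi)\ge0$ for all $i\notin T$. It is induced by any heights $\eta\in\R^n$ with $\sum_i\eta_ib_i=-\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
The linear relations among the $b_i$ are the vectors $(\varphi(a_i))_{i\in E}$, where $\varphi$ is a linear form on $\R^{d+1}$. Hence the supports of the non-negative relations are exactly the sets $E\setminus E_Q$. This proves (1). It also shows that $\sigma(T)=P$ if and only if no non-zero, non-negative relation is supported in $E\setminus T$. Thus (2) is Gordan's alternative.

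The lifted points $(a_i,\eta_i)$, for $i\in T$, lie on a common lower face if and only if there is a linear form $\varphi$ such that $\eta_i-\varphi(a_i)$ is non-negative on $E$ and zero on $T$. Equivalently, $-\omega$ lies in the cone generated by $\{b_i\mid i\notin T\}$. In that case, these forms span $V^*$ by genericity, so $\{a_i\mid i\in T\}$ is linearly independent. Therefore $\eta$ induces a triangulation, and Farkas' lemma gives the description of its non-faces.
\end{proof}

In the rest of the paper, $\cT$ denotes this triangulation.

\subsection{The Landau function}

Consider the compact group
\[
G=\Big\{x\in(\R/\Z)^n\ \Big|\ \sum_ix_ia_i\in M\Big\}.
\]
Its identity component is the torus $V/(V\cap\Z^n)$, and its group of components is $M/\sum_i\Z a_i$. Thus $G$ is connected precisely when the points are \define{spanning}, meaning that they generate $M$. In that case a basis of $V\cap\Z^n$ identifies $G$ with $\R^m/\Z^m$, and the $b_i$ with integer vectors, as in the introduction.

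We always represent $x\in G$ by a vector in $[0,1)^n$, and set
\[
L(x)=\sum_ix_i,\qquad I(x)=\{i\in E\mid x_i=0\}.
\]
We call $L$ the \define{Landau function}. Its values are integers, because $L(x)=\deg\sum_ix_ia_i$. A point $x$ is a \define{vertex} of $G$ if $r(I(x))=m$. Equivalently, the $a_i$ with $x_i\ne0$ are linearly independent. There are finitely many vertices. For $\xi\in V$ and small $\epsilon>0$, we have
\begin{equation}\label{e:jump}
L(x+\epsilon\xi)=L(x)+\#\{i\in I(x)\mid b_i(\xi)<0\}.
\end{equation}

\subsection{Zigzag modules}

Let $R=\Sym V^*$, a polynomial ring in $m$ variables.

\begin{definition}\label{d:zigzag}
Let $I\subseteq E$. A vector $\xi\in V$ is \define{$I$-regular} if $b_i(\xi)\ne0$ for all $i\in I$. For such a vector, set
\[
\pi_I(\xi)=\prod_{i\in I,\ b_i(\xi)<0}b_i\in R.
\]
Let $\fa_I\subseteq R$ be the ideal generated by all the $\pi_I(\xi)$, and let $\fa_I^+$ be the ideal generated by those with $\omega(\xi)>0$. The \define{zigzag module} of $I$ is $\cZ_I=\fa_I/\fa_I^+$.
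\end{definition}

If $b_i=0$ for some $i\in I$, then there are no $I$-regular vectors and both ideals vanish. Otherwise there is one generator for each chamber of the arrangement $\{\ker b_i\mid i\in I\}$. If $r(I)<m$, then $\omega$ is non-zero on the intersection of these hyperplanes. Hence every chamber meets $\{\omega>0\}$, and $\cZ_I=0$.

\begin{example}\label{e:rankone}
Suppose that the forms indexed by $I$ are $p$ positive multiples and $q$ negative multiples of a non-zero form $b$. Then $\fa_I=(b^{\min(p,q)})$. If $m=1$ and $\omega=b$, then $\fa_I^+=(b^q)$. In this case $H(\cZ_I)=t^p+\cdots+t^{q-1}$ when $p<q$, and $\cZ_I=0$ otherwise.
\end{example}

\section{Hodge vectors}\label{s:hodge}

We can now state the main result.

\begin{theorem}\label{t:main}
For every lattice polytope $P$ and every generic $\omega$,
\[
\lc(P;t)=\sum_{x\in G}t^{L(x)}\,H(\cZ_{I(x)}).
\]
Only the vertices of $G$ contribute. For a vertex $x$, the module $\cZ_{I(x)}$ is finite-dimensional, and its Hilbert function is unimodal and symmetric about $(|I(x)|-m)/2$.
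\end{theorem}

We look at some special cases before giving the proof.

\begin{example}\label{e:classical}
Suppose that $m=0$, so that $P$ is a simplex. Then $\cZ_\emptyset=\R$ and all other zigzag modules vanish. The theorem counts the points of $G$ with no zero coordinate, which are the lattice points in the open parallelepiped spanned by the $a_i$.

Suppose that $m=1$, that the points are spanning, and that no $b_i$ is zero. By \eqref{e:jump} and Example~\ref{e:rankone}, a point $x\in\R/\Z$ contributes $t^{p}+\cdots+t^{q-1}$ if the left and right limits $p$ and $q$ of $L$ at $x$ satisfy $p<q$. Otherwise it contributes nothing. This is the formula of Corti, Golyshev and Fedorov.
\end{example}

\begin{example}\label{e:square}
Let $a_1,\ldots,a_5$ be the points $(1,0)$, $(-1,0)$, $(0,1)$, $(0,-1)$, $(0,0)$. The Gale transform is $(u_1,u_1,u_2,u_2,u_0)$, where $u_1,u_2$ are coordinates on $\R^2$ and $u_0=-2u_1-2u_2$. The vertices of $G=\R^2/\Z^2$ are $(0,0)$, $(1/2,0)$ and $(0,1/2)$, where $L$ takes the values $0$, $1$ and $1$. Going counter-clockwise from the positive quadrant, the six chambers at the origin give the products
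\[
u_0,\quad u_1^2u_0,\quad u_1^2,\quad u_1^2u_2^2,\quad u_2^2,\quad u_2^2u_0.
\]
If $\omega=-u_1-2u_2$, then the last four chambers meet $\{\omega>0\}$. The module at the origin is $(u_0,u_1^2,u_2^2)/(u_1^2,u_2^2)$, with basis $u_0,u_1u_2$, and the other two modules vanish. If $\omega=3u_1+u_2$, then the only non-zero module is $R/(u_0,u_2^2)$, at the point $(1/2,0)$. Both choices give $\lc(P;t)=t+t^2$.
\end{example}

\subsection{The local formula}

The heart of the proof is the computation of the Hilbert series of the two ideals.

\begin{theorem}\label{t:local}
Let $I\subseteq E$ and $N=E\setminus I$. Then
\begin{equation}\label{e:ideal}
H(\fa_I)=\sum_{\sigma(N)\subseteq Q\subseteq P}\frac{\tg_Q}{(1-t)^{m_Q}},
\end{equation}
\begin{equation}\label{e:module}
H(\cZ_I)=l_P(\cT,N;t).
\end{equation}
\end{theorem}

We will realize both ideals in the form $K_P(\cF)$. Let $S=\R[y_1,\ldots,y_n]$ and $S_Q=\R[y_i\mid i\in E_Q]$, and write $y^T=\prod_{i\in T}y_i$ for $T\subseteq E$. We make $S_Q$ into an $A_Q$-algebra by sending a linear form $\varphi$ to $\sum_{i\in E_Q}\varphi(a_i)y_i$. This map is injective on linear forms, so $S_Q$ is a polynomial ring in $m_Q$ variables over $A_Q$. For $Q=P$, the substitution $y_i\mapsto b_i$ identifies $\bar{S}$ with $R$.

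A monomial ideal $\fc\subseteq S$ determines a sheaf, also denoted by $\fc$, with $\fc_Q=\fc\cap S_Q$. The restriction maps set the missing variables equal to zero.

\begin{lemma}\label{l:flabby}
For every monomial ideal $\fc$ and face $Q$, the map $\fc_Q\to\fc_{\partial Q}$ is surjective. Its kernel is spanned by the monomials of $\fc$ whose support $T$ satisfies $\sigma(T)=Q$.
\end{lemma}
\begin{proof}
As a diagram of vector spaces, $\fc$ is a direct sum indexed by its monomials. The summand of a monomial with support $T$ equals $\R$ on the faces containing $\sigma(T)$, with identity maps between them, and vanishes on all other faces. Its inverse limit over the proper faces of $Q$ is $\R$ if $\sigma(T)\subsetneq Q$, and is zero otherwise. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Let $\fc=y^NS$, and let $\fc^+\subseteq\fc$ be the ideal spanned by the monomials of $\fc$ whose support does not belong to $\cT$.

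We first show that both sheaves are pure. By Lemma~\ref{l:flabby}, only freeness is in question. If $Q\not\supseteq\sigma(N)$, then $\fc_Q=\fc_Q^+=0$. Suppose that $Q\supseteq\sigma(N)$. Then $\fc_Q=y^NS_Q$ is free over $A_Q$, and
\begin{equation}\label{e:stalk}
H(\bar{\fc_Q})=t^{|N|}(1-t)^{-m_Q}.
\end{equation}
If $N\notin\cT$, then $\fc_Q^+=\fc_Q$. If $N\in\cT$, then, up to a shift of degree by $|N|$, the quotient $\fc_Q/\fc_Q^+$ is the Stanley--Reisner ring of the closed star of $N$ in the induced triangulation of $Q$. This ring is Cohen--Macaulay by Reisner's theorem. The linear forms of $A_Q$ give a system of parameters, because the points of each maximal simplex form a basis of the span of $C_Q$; see \cite[Chapters~II and~III]{StaCCA}. So in both cases $\fc_Q/\fc_Q^+$ is free over $A_Q$, and its reduction has Hilbert series $t^{|N|}h(\lk_Q(N);t)$. It follows that $\fc_Q^+$ is a direct summand of $\fc_Q$. In particular, it is free, the map $\bar{\fc^+_Q}\to\bar{\fc_Q}$ is injective, and
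\begin{equation}\label{e:difference}
H(\bar{\fc_Q})-H(\bar{\fc^+_Q})=t^{|N|}\,h(\lk_Q(N);t).
\end{equation}

Dividing by $y^N$ identifies $\bar{\fc_P}$ with $R$, shifted in degree by $|N|$. By the injectivity just proved, both $K_P(\fc)$ and $K_P(\fc^+)$ become ideals of $R$. We claim that
\begin{equation}\label{e:claim}
K_P(\fc)=\fa_I,\qquad K_P(\fc^+)=\fa_I^+.
\end{equation}
By Lemma~\ref{l:flabby}, the ideal $K_P(\fc)$ is generated by the products $b^T=\prod_{i\in T}b_i$, where $T\subseteq I$ and $\sigma(N\cup T)=P$. By Lemma~\ref{l:gale}(2), this condition says that the open cone
\[
U_T=\{\xi\in V\mid b_i(\xi)>0\text{ for }i\in I\setminus T\}
\]
is non-empty. Likewise, $K_P(\fc^+)$ is generated by the $b^T$ for which, in addition, $N\cup T\notin\cT$. When $U_T$ is non-empty, its closure is defined by the corresponding weak inequalities. So by Lemma~\ref{l:gale}(3), the two conditions together say that $U_T$ meets $\{\omega>0\}$.

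Suppose that $b_i=0$ for some $i\in I$. Then $U_T\ne\emptyset$ forces $i\in T$ and $b^T=0$, so all four ideals in \eqref{e:claim} vanish. Otherwise, the $I$-regular vectors are dense in $V$. If $\xi\in U_T$ is $I$-regular, then $\pi_I(\xi)$ divides $b^T$. Conversely, an $I$-regular vector $\xi$ lies in $U_T$ for $T=\{i\in I\mid b_i(\xi)<0\}$, and then $b^T=\pi_I(\xi)$. This proves both equalities in \eqref{e:claim}.

Now \eqref{e:ideal} follows from Corollary~\ref{c:pure} for $\fc$, together with \eqref{e:stalk}. Subtracting Corollary~\ref{c:pure} for $\fc^+$ and using \eqref{e:difference} gives \eqref{e:module}.
\end{proof}

\begin{example}\label{e:simplicial}
Let the $a_i$ be the distinct vertices of a simplicial polytope, and take $I=E$. Every proper face $Q$ has $m_Q=0$ and $g([\emptyset,Q];t)=1$. Hence \eqref{e:inversion} and \eqref{e:ideal} give
\[
H(R/\fa_E)=g([\emptyset,P];t).
\]
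The proof above shows that $R/\fa_E$ is the quotient of the face ring of $\partial P$ by all $d+1$ linear forms of $A_P$. So this identity is the form of the hard Lefschetz theorem that Stanley used in \cite{StaFaces}. For a general polytope, \eqref{e:ideal} shows that the Hilbert series of $\fa_I$ depends only on the oriented matroid of the Gale transform.
\end{example}

\subsection{The global formulas}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We use the decomposition of Betke and McMullen \cite{BMc}. Let $Q$ be a face. Each $u\in C_Q\cap M$ can be written uniquely as $\sum_{i\in E_Q}\lambda_ia_i$ with $\lambda\ge0$ and $\supp\lambda\in\cT$. Write $\lambda=x+k$, with $x\in[0,1)^n$ and $k$ integral. Then $x\in G$. For fixed $x$ with support $N$, the vector $k\in\Z_{\ge0}^{E_Q}$ is subject only to the condition $N\cup\supp k\in\cT$. Summing $t^{\deg u}$ over $k$ gives $t^{L(x)}h(\lk_Q(N);t)/(1-t)^{\dim Q+1}$. Therefore
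\[
h^*(Q;t)=\sum_{x\in G,\ \supp x\subseteq E_Q}t^{L(x)}\,h(\lk_Q(\supp x);t).
\]
Substituting into \eqref{e:definition} and applying \eqref{e:module}, we obtain
\[
\lc(P;t)=\sum_{x\in G}t^{L(x)}\,l_P(\cT,\supp x;t)=\sum_{x\in G}t^{L(x)}\,H(\cZ_{I(x)}).
\]
If $\supp x\in\cT$, then $x$ is a vertex. The remaining assertions follow from Theorem~\ref{t:symmetry}, since $d+1-|\supp x|=|I(x)|-m$.
\end{proof}

Our second formula does not involve $\omega$. A \define{cell} of $G$ is a non-empty set of the form
\[
\tau=\Big\{x\in[0,1)^n\ \Big|\ \sum_ix_ia_i=u,\ I(x)=I\Big\},
\]
with $u\in M$ and $I\subseteq E$. The cells are relatively open convex polytopes and form a finite partition of $G$. We write $L(\tau)$ and $I(\tau)$ for the constant values of $L(x)$ and $I(x)$ on $\tau$.

\begin{theorem}\label{t:euler}
For every lattice polytope $P$,
\[
\lc(P;t)=\sum_{\tau}(-1)^{\dim\tau}\,t^{L(\tau)}\,H(\fa_{I(\tau)}),
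\]
where $\tau$ runs over the cells of $G$.
\end{theorem}
\begin{proof}
For a face $Q$ and $u\in M$, consider the polytope
\[
\Big\{\lambda\in\R_{\ge0}^{E_Q}\ \Big|\ \sum_i\lambda_ia_i=u\Big\}.
\]
Its Euler characteristic is $1$ if $u\in C_Q$, and it is empty otherwise. As $u$ varies, these polytopes are partitioned by the translates $k+\tau$, where $k\in\Z_{\ge0}^{E_Q}$ and $\tau$ is a cell with $E\setminus I(\tau)\subseteq E_Q$. The compactly supported Euler characteristic is additive, so
\[
\sum_{u\in C_Q\cap M}t^{\deg u}=\frac{1}{(1-t)^{|E_Q|}}\sum_{E\setminus I(\tau)\subseteq E_Q}(-1)^{\dim\tau}t^{L(\tau)}.
\]
By \eqref{e:mQ}, the polynomial $h^*(Q;t)$ is $(1-t)^{-m_Q}$ times the last sum. Insert this into \eqref{e:definition}, exchange the sums over $Q$ and $\tau$, and apply \eqref{e:ideal}.
\end{proof}

\begin{remark}
The case $Q=P$ of the proof shows that the same sum, with every ideal $\fa_{I(\tau)}$ replaced by $R$, equals $h^*(P;t)$.
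\end{remark}

\section{Applications to hypergeometric families}\label{s:applications}

\subsection{Factorial ratios}

By Remark~\ref{r:converse}, we may start from integer vectors $b_1,\ldots,b_n$ that generate $\Z^m$ and sum to zero. Such a family encodes a ratio of factorials in $m$ variables.

\begin{example}\label{e:multinomial}
Let $u_1,\ldots,u_m$ be coordinates on $\R^m$, and set $u_0=-u_1-\cdots-u_m$. Take each of $u_0,\ldots,u_m$ with multiplicity $e$. This corresponds to the ratio
\[
\left(\frac{(k_1+\cdots+k_m)!}{k_1!\cdots k_m!}\right)^{e}.
\]
The polytope $P$ is the convex hull of $m+1$ simplices of dimension $e-1$ with a common barycenter. Any $m$ of the forms $u_j$ are a lattice basis, so the origin is the only vertex of $G$. The forms that are negative on a chamber can be any non-empty proper subset of $\{u_0,\ldots,u_m\}$. Hence $\fa_E=(u_0^e,\ldots,u_m^e)$.

Take $\omega=-u_1-2u_2-\cdots-mu_m$. If $\omega(\xi)>0$, then $u_j(\xi)<0$ for some $j\ge1$. Moreover, for each $j\ge1$, the chamber on which only $u_j$ is negative meets $\{\omega>0\}$. Hence $\fa_E^+=(u_1^e,\ldots,u_m^e)$, and $\cZ_E$ is the image of multiplication by $u_0^e$ on $R/(u_1^e,\ldots,u_m^e)$. This map has maximal rank in every degree \cite{StaWeyl}. We conclude that
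\[
\lc(P;t)=\sum_k\min(c_k,c_{k-e})\,t^k,\qquad\text{where}\quad\sum_kc_kt^k=(1+t+\cdots+t^{e-1})^m.
\]
For $e=2$ and $m=3,4,5,6$, the Hodge vectors are $(1,1)$, $(1,4,1)$, $(1,5,5,1)$ and $(1,6,15,6,1)$.
\end{example}

\begin{example}\label{e:lawrence}
Append a pair $b,-b$ of non-zero integer vectors to the Gale transform, and choose $\omega$ generic for the larger family. If $b(x)\notin\Z$, then $L(x)$ increases by $1$ and the ideals at $x$ do not change. If $b(x)\in\Z$, then $L(x)$ does not change and both ideals are multiplied by $b$. So every term in Theorem~\ref{t:main} is multiplied by $t$. The theorem of Kurylenko and Nill that such \define{Lawrence twists} preserve the Hodge vector \cite{KN} therefore holds term by term.
\end{example}

\subsection{Numerical formulas}

The Hilbert functions of the zigzag modules can be found without any commutative algebra. For $I\subseteq E$, set $z_I=(1-t)^mH(\fa_I)$. By \eqref{e:mQ} and \eqref{e:ideal}, this is the polynomial
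\begin{equation}\label{e:z}
z_I=\sum_{Q:\ E\setminus E_Q\subseteq I}\tg_Q\,(1-t)^{r(E\setminus E_Q)}.
\end{equation}
Suppose that $r(I)=m\ge1$. The signs of the forms $b_i$, for $i\in I$, divide $V$ into relatively open cones $c$ whose closures contain no lines. Let $I_0(c)$ and $I_-(c)$ be the sets of $i\in I$ for which $b_i$ is zero and negative on $c$, respectively. We call $c$ \define{ascending} if $\omega$ is positive on $\bar{c}\setminus\{0\}$. In particular, the cone $\{0\}$ is ascending.

\begin{theorem}\label{t:recursion}
If $r(I)=m\ge1$, then
\begin{equation}\label{e:recursion}
(1-t)^mH(\cZ_I)=z_I+\sum_{\substack{c\ne\{0\}\\ c\text{ ascending}}}(-1)^{\dim c}\,t^{|I_-(c)|}\,z_{I_0(c)}.
\end{equation}
Divide the sum over $c$ by $(1-t)^m$ and expand the result in descending powers of $t$. Then, for $k\ge(|I|-m)/2$, the coefficient of $t^k$ equals both $\dim(\cZ_I)_k$ and $\dim(\cZ_I)_{|I|-m-k}$.
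\end{theorem}
\begin{proof}
Let $N=E\setminus I$. The term $z_I$ is the summand for $c=\{0\}$. We have $E\setminus E_Q\subseteq I_0(c)$ if and only if $Q\supseteq\sigma(N)$ and $c\subseteq V_Q$. By \eqref{e:module} and \eqref{e:z}, it is therefore enough to prove that, for each $Q\supseteq\sigma(N)$,
\begin{equation}\label{e:cones}
\sum_{\substack{c\subseteq V_Q\\ c\text{ ascending}}}(-1)^{\dim c}\,t^{|I_-(c)|}=(1-t)^{m_Q}\,h(\lk_Q(N);t).
\end{equation}
Set $I'=I\cap E_Q$. If $c\subseteq V_Q$, then $I_-(c)\subseteq I'$, and the binomial theorem gives
\[
t^{|I_-(c)|}=\sum_{I_-(c)\subseteq T\subseteq I'}t^{|T|}(1-t)^{|I'|-|T|}.
\]
For $T\subseteq I'$, consider the closed cone
\[
D_T=\{\xi\in V\mid b_i(\xi)\ge0\text{ for }i\in I\setminus T\}.
\]
It lies in $V_Q$ by Lemma~\ref{l:gale}(1). So the left side of \eqref{e:cones} equals $\sum_{T\subseteq I'}\chi_T\,t^{|T|}(1-t)^{|I'|-|T|}$, where $\chi_T$ is the sum of $(-1)^{\dim c}$ over the ascending cones contained in $D_T$.

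If $N\cup T\in\cT$, then $\omega\le0$ on $D_T$ by Lemma~\ref{l:gale}(3). Only the zero cone contributes, and $\chi_T=1$. Otherwise, $D_T\cap\{\omega=1\}$ is a non-empty convex polyhedron. The cones subdivide it into polyhedra that contain no lines, and the bounded ones correspond to the non-zero ascending cones. An unbounded polyhedron without lines deformation retracts onto its boundary. Removing the unbounded cells in order of decreasing dimension shows that the complex of bounded cells is contractible. Hence $\chi_T=1-1=0$. Since $|I'|=m_Q+\dim Q+1-|N|$, we obtain \eqref{e:cones}, and therefore \eqref{e:recursion}.

Next, let $Q\ne P$ be a face that occurs in \eqref{e:z}, and set $J=E\setminus E_Q$. By \eqref{e:mQ}, we have $d-\dim Q=|J|-r(J)$. By \eqref{e:degree}, the corresponding term has degree less than $(|J|+r(J))/2$. The term with $Q=P$ is $1$. It follows that $\deg z_I<(|I|+m)/2$, so the descending expansion of $z_I/(1-t)^m$ has no terms of degree $k\ge(|I|-m)/2$. The last assertion now follows from \eqref{e:recursion}, \eqref{e:module} and Theorem~\ref{t:symmetry}.
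\end{proof}

\begin{remark}\label{r:recursion}
The theorem determines all the $H(\cZ_I)$ and $z_I$ by induction on $r(I)$. In rank zero, $z_\emptyset=1$ and $z_I=0$ for $I\ne\emptyset$. In general, $z_I$ depends only on the family $(b_i)_{i\in I}$ inside its own span. That family, together with its negatives, is a Gale transform by Remark~\ref{r:converse}, so we may always assume that $r(I)=m$. The sets $I_0(c)$ with $c\ne\{0\}$ have smaller rank. They determine $H(\cZ_I)$, and then \eqref{e:recursion} determines $z_I$. By \eqref{e:jump}, the exponents that appear are jumps of the Landau function.
\end{remark}

For $m=2$ the induction has a single step. This case includes every $d$-dimensional lattice polytope with $d+3$ vertices. We write $s_+=\max(s,0)$.

\begin{corollary}\label{c:two}
Assume that $m=2$, and let $x$ be a vertex of $G$ with $b_i\ne0$ for all $i\in I(x)$. List in order the sectors of the arrangement $\{\ker b_i\mid i\in I(x)\}$ that meet the half-plane $\{\omega>0\}$, and let $L_0,\ldots,L_s$ be the values of $L$ near $x$ on these sectors. Then the contribution $\sum_k\mu_kt^k$ of $x$ to $\lc(P;t)$ satisfies $\mu_k=\mu_{L_0+L_s-2-k}$. For $2k\ge L_0+L_s-2$, it is given by
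\[
\mu_k=\sum_{j=1}^{s-1}(L_j-k-1)_+-\sum_{j=1}^{s}\big(\min(L_{j-1},L_j)-k-1\big)_+.
\]
\end{corollary}
\begin{proof}
The first and last sectors are opposite, so $L_0+L_s=2L(x)+|I(x)|$ by \eqref{e:jump}. This gives the symmetry. The non-zero ascending cones are the other $s-1$ sectors and the $s$ rays that separate consecutive sectors. Multiply \eqref{e:recursion} by $t^{L(x)}$. The $j$-th sector contributes $t^{L_j}$, and by Example~\ref{e:rankone}, the $j$-th ray contributes $-t^{\min(L_{j-1},L_j)}$. Finally, the descending expansion of $t^a/(1-t)^2$ is $\sum_k(a-k-1)_+t^k$.
\end{proof}

\begin{example}
Return to Example~\ref{e:square}, with $\omega=-u_1-2u_2$. At the origin, $(L_0,\ldots,L_3)=(2,4,2,3)$. Then $\mu_2=1$ and $\mu_k=0$ for $k\ge3$, and the symmetry $\mu_k=\mu_{3-k}$ gives $t+t^2$.
\end{example}

\subsection{Jordan block structure of local monodromy}

Assume that $d\ge1$, and choose $\eta\in\Z^n$ such that $\omega=-\sum_i\eta_ib_i$ is generic. For general $\gamma_i\in\C^*$, the equation
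\[
\sum_i\gamma_i\,s^{\eta_i}w^{a_i}=0
\]
defines a sch\"on hypersurface with Newton polytope $P$ in the $d$-dimensional torus over $\C(s)$. Let $X$ be its closure in the toric variety of $P$, and let $\mathbb{H}$ be the primitive intersection cohomology in degree $d-1$ of a fiber near $s=0$. It carries a monodromy operator and a limit mixed Hodge structure. We write $h^{p,q}(\mathbb{H})_\alpha$ for the limit mixed Hodge numbers of the generalized $\alpha$-eigenspace. The vector $\eta$ defines a character $\chi(x)=\exp(2\pi\sqrt{-1}\sum_i\eta_ix_i)$ of $G$.

\begin{corollary}\label{c:jordan}
For every root of unity $\alpha$,
\[
uv\sum_{p,q}h^{p,q}(\mathbb{H})_\alpha\,u^pv^q=\sum_{\chi(x)=\alpha}u^{L(x)}v^{L(-x)}\sum_j\dim(\cZ_{I(x)})_j\,(uv)^j.
\]
The number of Jordan blocks of size $k$ with eigenvalue $\alpha$ equals
\[
\sum_{\chi(x)=\alpha}\Big(\dim(\cZ_{I(x)})_{j(x)}-\dim(\cZ_{I(x)})_{j(x)-1}\Big),\qquad j(x)=\frac{|I(x)|-m+1-k}{2},
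\]
where graded pieces of negative or fractional degree are zero. Every summand is non-negative.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:gale}(3), the heights $\eta$ induce the triangulation $\cT$. In this situation, Stapledon's formula \cite[Definition~4.20, Corollary~5.12]{Stap} states that the left side of the first equation is
\[
\sum_{N\in\cT}\ \sum_{\substack{x\in G,\ \chi(x)=\alpha\\ \supp x=N}}u^{L(x)}v^{|N|-L(x)}\,l_P(\cT,N;uv).
\]
Here we have written the lattice points of the open parallelepiped of $N$ as $\sum_ix_ia_i$. Since $|N|-L(x)=L(-x)$, the first equation follows from \eqref{e:module}.

The weight filtration of $\mathbb{H}$ is that of the logarithm of the unipotent part of monodromy, centered at $d-1$. So the number of blocks of size $k$ is the dimension in weight $d-k$ minus the dimension in weight $d-k-2$. The degree $j$ part of $\cZ_{I(x)}$ contributes in weight $n-|I(x)|-2+2j$, and this equals $d-k$ exactly when $j=j(x)$. The summands are non-negative by the unimodality in Theorem~\ref{t:main}.
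\end{proof}

\begin{example}
For a spanning circuit, take $\omega$ to be a generator of the dual lattice. Then $\chi$ is injective, and by Example~\ref{e:rankone} each eigenvalue has a single Jordan block, whose size is the corresponding jump of $L$. This is the classical description of hypergeometric local monodromy.

In Example~\ref{e:square}, the heights $\eta=(1,0,2,0,0)$ give $\omega=-u_1-2u_2$, and a single block of size $2$ with eigenvalue $1$. The heights $\eta=(1,0,3,0,2)$ give $\omega=3u_1+u_2$. The contributing point is then $x=(1/2,1/2,0,0,0)$, and we obtain a single block of size $2$ with eigenvalue $-1$.
\end{example}

\end{document}
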